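\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Co-spectral radius and weak containment for intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraczyk and van Limbeek proved that an invariant random subgroup $H$ of a countable group $\Gamma$ and its intersection with a co-amenable subgroup $K$ have the same co-spectral radius. We show that $\ell^2(\Gamma/H)$ is in fact weakly contained in $\ell^2(\Gamma/(K\cap H))$. The same holds if $H$ is uniformly recurrent, or if $K$ and $H$ are independent and stationary for a symmetric random walk. For arbitrary $K$, we prove a lower bound on the co-spectral radius of $K\cap H$ whose error term is optimal up to an absolute constant. We also determine which nonsingular actions can replace measure-preserving ones, and show that equality can fail for deterministic $K$ and stationary $H$ in every non-abelian free group of finite rank.
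\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a subgroup of a countable group $\Gamma$. Write $\lambda_{\Gamma/H}$ for the representation of $\Gamma$ on $\ell^2(\Gamma/H)$, and put $\|a\|_H:=\|\lambda_{\Gamma/H}(a)\|$ for $a\in\bbC[\Gamma]$. Given a finite symmetric set $S\subset\Gamma$, the \textbf{co-spectral radius} of $H$ is
\[ \rho(\Gamma/H):=\|M\|_H,\qquad M:=\frac1{|S|}\sum_{s\in S}s. \]
The subgroup is \textbf{co-amenable} if $\rho(\Gamma/H)=1$ for all $S$. We say that $\lambda_{\Gamma/H}$ is \textbf{weakly contained} in $\lambda_{\Gamma/L}$, and write $\lambda_{\Gamma/H}\prec\lambda_{\Gamma/L}$, if $\|a\|_H\le\|a\|_L$ for all $a\in\bbC[\Gamma]$.

Fraczyk and van Limbeek \cite{FvL} proved two theorems on intersections with a co-amenable subgroup $K$. The first says that $\sup_g\rho(\Gamma/(gKg^{-1}\cap H))=\rho(\Gamma/H)$ for every subgroup $H$. The second, their main theorem, says that
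\begin{equation}\label{eq:FvL}
\rho(\Gamma/(K\cap H))=\rho(\Gamma/H)
\end{equation}
almost surely if $H$ is an \textbf{invariant random subgroup} (IRS), i.e.\ a random subgroup with conjugation invariant law \cite{AGV}. This answered a question of Furman on intersections of co-amenable IRSs.

In this paper we strengthen the conclusion \eqref{eq:FvL} and find out how far each of its two hypotheses can be relaxed. Our starting point is a deterministic statement with no assumption on $H$.

\begin{thm}\label{thm:det}
Let $K$ be a co-amenable subgroup of a countable group $\Gamma$. There is a sequence $(g_n)$ in $\Gamma$, depending only on $K$, such that for every subgroup $H$:
\begin{enumerate}
\item $\liminf_n\|a\|_{g_nKg_n^{-1}\cap H}\ge\|a\|_H$ for all $a\in\bbC[\Gamma]$;
\item $\lambda_{\Gamma/H'}\prec\lambda_{\Gamma/(K\cap H)}$ for every accumulation point $H'$ of the sequence $(g_nHg_n^{-1})$ in the space of subgroups.
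\end{enumerate}
\end{thm}

A subgroup is \textbf{uniformly recurrent} if $\Gamma$ acts minimally on the closure of its conjugacy class \cite{GW}. Let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup, and let $\check\mu(g):=\mu(g^{-1})$. A random subgroup $H$ is \textbf{$\mu$-stationary} if $gHg^{-1}$ has the same law as $H$ when $g$ is an independent sample from $\mu$. Our first main result is:

\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable group, and let $K,H$ be as in one of the following cases.
\begin{enumerate}[(a)]
\item $H$ is an IRS and $K$ is deterministic.
\item $H$ is $\mu$-stationary, and $K$ is $\check\mu$-stationary and independent of $H$.
\item $H$ is $\mu$-stationary, and $K$ is deterministic and uniformly recurrent.
\item $H$ and $K$ are deterministic, and $H$ is uniformly recurrent.
\end{enumerate}
If $K$ is almost surely co-amenable, then almost surely
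\[ \lambda_{\Gamma/H}\prec\lambda_{\Gamma/(K\cap H)}. \]
In particular \eqref{eq:FvL} holds for every $S$, and the spectrum of $M$ on $\ell^2(\Gamma/(K\cap H))$ contains its entire spectrum on $\ell^2(\Gamma/H)$.
\end{thm}

The main theorem of \cite{FvL} is case (a) applied to the element $M$. One cannot go further and conclude that $K\cap H$ is co-amenable in $H$, since this fails even for normal $H$ \cite{MP}. This distinguishes the problem from the one treated by Hayes \cite{Hay}, who shows that the co-spectral radius of an equivalence relation, as defined in \cite{AFH}, is unchanged on passing to an everywhere co-amenable subrelation.

Cases (b) and (d) answer the stationary and topological versions of Furman's question.

\begin{cor}\label{cor:furman}
If $\mu$ is symmetric, two independent co-amenable $\mu$-stationary random subgroups almost surely have co-amenable intersection. A co-amenable uniformly recurrent subgroup has co-amenable intersection with every co-amenable subgroup.
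\end{cor}

Symmetry cannot be omitted here (Example \ref{ex:reflect}).

Next we drop the hypothesis on $K$. The tensor product argument in \cite{FvL} gives $\sup_g\rho(\Gamma/(gKg^{-1}\cap H))\ge\rho(\Gamma/K)+\rho(\Gamma/H)-1$ for all $K$ and $H$. One might hope to remove the supremum when $H$ is an IRS, but this fails even in expectation (Example \ref{ex:periodic}). A valid inequality has to involve the scale at which $\rho(\Gamma/H)$ becomes visible. Suppose that $S$ generates $\Gamma$. Let $\rho_R(\Gamma/H)$ be the maximum of $\langle Mu,u\rangle$ over unit vectors $u$ supported in the ball of radius $R$ about the coset $H$ in the Schreier graph. These numbers increase to $\rho(\Gamma/H)$. Our second main result is:

\begin{thm}\label{thm:quant}
Let $S$ be a finite symmetric generating set of $\Gamma$, let $K$ be any subgroup, and let $H$ be an IRS. For every integer $R\ge0$,
\begin{equation}\label{eq:quant}
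\bbE\,\rho(\Gamma/(K\cap H))\ \ge\ \bbE\,\rho_R(\Gamma/H)-\bigl(1+2R\sqrt{|S|}\bigr)^2\bigl(1-\rho(\Gamma/K)\bigr).
\end{equation}
The same holds in case (c) above, and for almost every $K$ in case (b), with the expectation taken over $H$ and no co-amenability assumption.
\end{thm}

If $\rho(\Gamma/K)=1$, letting $R\to\infty$ recovers \eqref{eq:FvL}. In general, for a fixed IRS, the expected drop in co-spectral radius tends to $0$ as $\rho(\Gamma/K)\to1$, uniformly in $K$. The error term in \eqref{eq:quant} is optimal up to an absolute constant, however large $R$ is and however small the error is (Example \ref{ex:sharp}).

Finally we ask how much invariance is needed when $K$ is an arbitrary co-amenable subgroup. Let a countable group $Q$ act ergodically and nonsingularly on a standard probability space $(X,\nu)$. Say that the action has the \textbf{intersection property} if \eqref{eq:FvL} holds for almost every $H=H_x$ whenever $\Gamma$ is a countable group acting through a surjection $\Gamma\to Q$, the family of subgroups $(H_x)_{x\in X}$ is Borel and $\Gamma$-equivariant, $K$ is co-amenable in $\Gamma$, and $S$ is finite and symmetric.

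\begin{thm}\label{thm:criterion}
The intersection property fails if and only if there are sets $E,V\subset X$ of positive measure and a $Q$-invariant mean on the orbit $\{qE:q\in Q\}$ that gives full mass to the translates disjoint from $V$. Here sets are taken modulo null sets.

If $Q$ is amenable, the intersection property holds if and only if $\nu$ is equivalent to an invariant probability measure.
\end{thm}

The same construction shows that stationarity of $H$ alone is not enough, so some assumption on $K$ is necessary in cases (b) and (c).

\begin{thm}\label{thm:free}
Let $F_d$ be the free group of rank $d\ge2$, and let $\mu$ be uniform on its standard symmetric generating set. There are a co-amenable subgroup $K$ and an ergodic co-amenable $\mu$-stationary random subgroup $H$ such that $K\cap H$ is almost surely not co-amenable.
\end{thm}

\subsection{Outline of the proof}
A finitely supported vector $u$ on $\Gamma/H$ sees only finitely many loops of the Schreier graph. These generate a subgroup $L$ of $H$. We split an almost invariant vector on $\Gamma/K$ along the $L$-orbits. Most of the pieces are almost $L$-invariant, and each such piece lifts $u$ to a vector on some $\Gamma/(gKg^{-1}\cap H)$ with nearly the same Rayleigh quotient. There are only countably many $L$, so one sequence of conjugates of $K$ serves all $H$ at once. This gives Theorem \ref{thm:det}.

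To return from the conjugates to $K$ itself, we average over $H$. The average is a function on the conjugacy class of $K$. It is constant if $H$ is invariant. It is harmonic if $H$ is stationary, and the assumptions on $K$ in (b) and (c) then force it to be constant. Unlike the proof in \cite{FvL}, this needs no ergodic decomposition or Rokhlin lemma, and keeping track of the errors gives Theorem \ref{thm:quant}.

\subsection*{Outline of the paper}
Section \ref{sec:background} fixes notation and recalls standard facts. Theorem \ref{thm:det} is proved in Section \ref{sec:det}, and Theorems \ref{thm:main} and \ref{thm:quant} in Section \ref{sec:main}. Section \ref{sec:examples} contains the examples, and Section \ref{sec:nonsingular} the proofs of Theorems \ref{thm:criterion} and \ref{thm:free}.

\section{Background}\label{sec:background}

\subsection{Weak containment and co-amenability}
Let $\Sub_\Gamma\subset\{0,1\}^\Gamma$ be the compact metrizable space of subgroups. Intersection is a continuous operation on it. We write $H^g:=g^{-1}Hg$, and $\Gamma_y$ for the stabilizer of a point $y$ in a $\Gamma$-set.

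The norm $\|a\|_H$ depends only on the conjugacy class of $H$. Since $\|b^*b\|_H=\|b\|_H^2$, weak containment can be tested on the countable set
\[ \mathcal A:=\{b^*b: b\in\bbC[\Gamma]\text{ has coefficients in }\mathbb Q+i\mathbb Q\}. \]
Weak containment implies inclusion of spectra; see \cite[Appendix F]{BHV} for background. If $L\subset H$, then $\rho(\Gamma/L)\le\rho(\Gamma/H)$. Hence the last sentence of Theorem \ref{thm:main} follows from the weak containment.

Co-amenability of $K$ is equivalent to each of the following \cite{Eym}: $\lambda_{\Gamma/K}$ weakly contains the trivial representation; $\ell^2(\Gamma/K)$ has nonnegative almost invariant unit vectors; $\Gamma/K$ carries a $\Gamma$-invariant mean. In particular Corollary \ref{cor:furman} follows from Theorem \ref{thm:main}.

\subsection{Wreath products}\label{sec:wreath}
Our examples are built from the subgroups used in \cite{MP} and \cite[\S3]{FvL}. Let $Q$ be a countable group, let $k\ge2$, and let $\Gamma=F_k\wr Q=F_k^{\oplus Q}\rtimes Q$. For $A\subset Q$ put $H_A:=F_k^{\oplus A}$. Then $H_A\cap H_B=H_{A\cap B}$, and $gH_Ag^{-1}=H_{qA}$ if $g$ projects to $q\in Q$.

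Suppose $S$ consists of a finite symmetric set $S_Q\subset Q$ and the $2k$ standard symmetric generators of $H_{\{e\}}$. The latter fix the coset $q^{-1}H_A$ whenever $q\in A$. If $f\neq0$ is a real function with finite support in $A$, testing $M$ on $\sum_qf(q)\delta_{q^{-1}H_A}$ therefore gives
\begin{equation}\label{eq:dirichlet}
1-\rho(\Gamma/H_A)\le\frac1{2|S|\,\|f\|^2}\sum_{s\in S_Q}\sum_{q\in Q}(f(qs)-f(q))^2.
\end{equation}
For the trivial subgroup, Kesten's formula for the free group (see \cite{Woe}) gives
\begin{equation}\label{eq:kesten}
\rho(\Gamma)\le\bigl(|S_Q|+2\sqrt{2k-1}\bigr)/|S|.
\end{equation}
We call $A\subset Q$ \textbf{thick} if it contains a left translate of every finite subset of $Q$.

\section{Weak containment for deterministic intersections}\label{sec:det}

Fix a subgroup $K$ and put $Y:=\Gamma/K$. We begin with a quantitative form of the usual construction of vectors in an induced representation.

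Let $H$ be a subgroup and let $a=a^*\in\bbC[\Gamma]$. Let $u=\sum_{t\in T}u_t\delta_{tH}$ be a unit vector, where $T\subset\Gamma$ is finite and the cosets $tH$ are distinct. Put
\[ \Lambda:=\{(g,t,t')\in\supp a\times T\times T: t'^{-1}gt\in H\}, \]
so that $\langle au,u\rangle=\sum_\Lambda a(g)u_t\overline{u_{t'}}$. For fixed $g$, the relation $gtH=t'H$ is a partial bijection of $T$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\sum_{t,t':\,(g,t,t')\in\Lambda}|u_tu_{t'}|\le1.
\end{equation}
For real-valued $\xi\in\ell^2(Y)$ define
\[ D(\xi):=\frac12\sum_{(g,t,t')\in\Lambda}|a(g)u_tu_{t'}|\,\|t'^{-1}gt\,\xi-\xi\|^2. \]

\begin{lem}\label{lem:lift}
If $\xi$ is supported on the $H$-orbit of $y\in Y$, then
\[ \|a\|_{\Gamma_y\cap H}\,\|\xi\|^2\ge\langle au,u\rangle\|\xi\|^2-D(\xi). \]
\end{lem}

\begin{proof}
Let $v:=\sum_{t\in T}u_t\,\delta_{tH}\otimes t\xi\in\ell^2(\Gamma/H\times Y)$. Then $\|v\|=\|\xi\|$. Since $(tH,thy)=th\cdot(H,y)$ for $h\in H$, the vector $v$ is supported on the $\Gamma$-orbit of $(H,y)$, which is a copy of $\Gamma/(\Gamma_y\cap H)$. So $\langle av,v\rangle\le\|a\|_{\Gamma_y\cap H}\|\xi\|^2$. On the other hand,
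\[ \langle av,v\rangle=\sum_{(g,t,t')\in\Lambda}a(g)u_t\overline{u_{t'}}\,\langle t'^{-1}gt\,\xi,\xi\rangle. \]
Now substitute $\langle h\xi,\xi\rangle=\|\xi\|^2-\frac12\|h\xi-\xi\|^2$.
\end{proof}

Splitting an almost invariant vector along orbits is a standard way to find one good orbit; see for instance \cite[\S2]{KK}. We need points that are good for all finitely generated subgroups simultaneously.

\begin{prop}\label{prop:uniform}
Suppose that $K$ is co-amenable. There are almost invariant unit vectors $f_n\ge0$ in $\ell^2(Y)$ and sets $Y_n\subset Y$ with $\sum_{y\in Y_n}f_n(y)^2\ge1-1/n$, for $n\ge2$, that have the following property. If $a=b^*b$ with $b\in\bbC[\Gamma]$, and $\|a\|_{H_0}>r$, then there are a neighborhood $U$ of $H_0$ in $\Sub_\Gamma$ and an integer $n_0$ such that
\[ \|a\|_{\Gamma_y\cap H}>r\qquad\text{for all }H\in U,\ n\ge n_0,\ y\in Y_n. \]
\end{prop}

\begin{proof}
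Let $\Sigma_n$ be finite sets increasing to $\Gamma$. Choose unit vectors $f_n\ge0$ with
\[ \sum_{h\in\Sigma_n}\|hf_n-f_n\|^2\le2^{-|\Sigma_n|}n^{-2}. \]
For $P\subset\Sigma_n$, call a $\langle P\rangle$-orbit $O\subset Y$ \emph{$P$-bad} if $\xi=f_n1_O$ satisfies $\sum_{h\in P}\|h\xi-\xi\|^2>\|\xi\|^2/n$. The left-hand sides add up, over all orbits, to $\sum_{h\in P}\|hf_n-f_n\|^2$. So the $P$-bad orbits have total $f_n^2$-mass at most $2^{-|\Sigma_n|}/n$. Let $Y_n$ be the set of points of $\supp f_n$ that lie in no $P$-bad orbit for any $P\subset\Sigma_n$. Its mass is at least $1-1/n$.

Now let $a,H_0,r$ be given. As $a$ acts by a positive operator, there is a finitely supported unit vector $u=\sum_{t\in T}u_t\delta_{tH_0}$ with $\langle au,u\rangle>r$. Let $U$ consist of the subgroups that have the same intersection as $H_0$ with the finite set $T^{-1}(\supp a\cup\{e\})T$. For $H\in U$ the cosets $tH$ are distinct, so the same coefficients define a unit vector $u$ on $\Gamma/H$. Neither $\Lambda$ nor $\langle au,u\rangle$ depends on $H\in U$.

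Let $P:=\{t'^{-1}gt:(g,t,t')\in\Lambda\}$, a subset of every $H\in U$. If $P\subset\Sigma_n$ and $y\in Y_n$, then $\xi:=f_n1_{\langle P\rangle y}$ is nonzero and supported on $Hy$. By \eqref{eq:CS} and the definition of $Y_n$, we have $D(\xi)\le\frac1{2n}\sum_g|a(g)|\,\|\xi\|^2$. Lemma \ref{lem:lift} gives
\[ \|a\|_{\Gamma_y\cap H}\ge\langle au,u\rangle-\frac1{2n}\sum_g|a(g)|, \]
and this exceeds $r$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Choose $g_n$ with $g_nK\in Y_n$. It suffices to consider elements $a=b^*b$. Part (1) is Proposition \ref{prop:uniform} with $H_0=H$. For (2), let $r<\|a\|_{H'}$ and apply the proposition with $H_0=H'$. There is $n\ge n_0$ with $g_nHg_n^{-1}\in U$, and then
\[ \|a\|_{K\cap H}=\|a\|_{g_nKg_n^{-1}\cap g_nHg_n^{-1}}>r.\qedhere \]
\end{proof}

For $K=\Gamma$, the proposition is the familiar fact that $H\mapsto\|a\|_H$ is lower semicontinuous. Consequently
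\begin{equation}\label{eq:closure}
\lambda_{\Gamma/H'}\prec\lambda_{\Gamma/H}\quad\text{whenever $H'$ is a limit of conjugates of $H$.}
\end{equation}
For example, if $A\subset Q$ is thick, then $H_Q$ is a limit of conjugates of $H_A$. So $H_A$ is co-amenable in $F_k\wr Q$ when $A$ is thick and $Q$ is amenable, as observed for $Q=\bbZ$ in \cite{FvL}.

\section{Proof of the main theorems}\label{sec:main}

\subsection{Averaging over $H$}

\begin{lem}\label{lem:const}
Let $\psi\colon\Sub_\Gamma\times\Sub_\Gamma\to\bbR$ be bounded, lower semicontinuous and invariant under simultaneous conjugation. For $L\in\Sub_\Gamma$ put $\phi(L):=\bbE\,\psi(L,H)$. In cases (a) and (c), the function $\phi$ is constant on the conjugacy class of $K$. In case (b), this holds for almost every $K$. Co-amenability is not assumed.
\end{lem}

\begin{proof}
We have $\phi(L^g)=\bbE\,\psi(L,gHg^{-1})$, which settles (a). If $H$ is $\mu$-stationary, the same identity gives
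\begin{equation}\label{eq:harmonic}
\phi(L)=\sum_g\mu^{*n}(g)\phi(L^g)\qquad\text{for all }L\in\Sub_\Gamma,\ n\ge1.
\end{equation}
Recall that every $g\in\Gamma$ lies in the support of some $\mu^{*n}$.

In case (b), let $\eta$ be the law of $K$. If $g$ has law $\mu^{*n}$ and is independent of $K$, then $K^g$ also has law $\eta$. Expanding the square and using \eqref{eq:harmonic}, we get
\[ \int\sum_g\mu^{*n}(g)\bigl(\phi(L^g)-\phi(L)\bigr)^2\,d\eta(L)=0. \]
So for $\eta$-almost every $L$ we have $\phi(L^g)=\phi(L)$ for all $g$.

In case (c), let $Z$ be the closure of the conjugacy class of $K$. By Fatou's lemma $\phi$ is lower semicontinuous, so it attains its minimum over $Z$ on a nonempty closed set. This set is invariant by \eqref{eq:harmonic}, and it equals $Z$ by minimality.
\end{proof}

\subsection{Weak containment}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider first cases (a)--(c). Fix $a\in\mathcal A$ and apply Lemma \ref{lem:const} to
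\[ \psi(L,H):=\min\{\|a\|_{L\cap H},\|a\|_H\}. \]
Fix a co-amenable value of $K$ for which the conclusion of the lemma holds, and take $(g_n)$ from Theorem \ref{thm:det}. Then $\psi(g_nKg_n^{-1},H)\to\|a\|_H$ for every $H$. By bounded convergence,
\[ \bbE\,\psi(K,H)=\lim_n\bbE\,\psi(g_nKg_n^{-1},H)=\bbE\,\|a\|_H. \]
Since $\psi(K,H)\le\|a\|_H$, it follows that $\|a\|_{K\cap H}\ge\|a\|_H$ for almost every $H$. As $\mathcal A$ is countable, this proves the theorem in these cases, using Fubini's theorem in case (b).

In case (d), let $H'$ be an accumulation point of $(g_nHg_n^{-1})$. By minimality, $H$ is a limit of conjugates of $H'$. So \eqref{eq:closure} and Theorem \ref{thm:det}(2) give $\lambda_{\Gamma/H}\prec\lambda_{\Gamma/H'}\prec\lambda_{\Gamma/(K\cap H)}$.
\end{proof}

\subsection{Arbitrary $K$}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $f\ge0$ be a unit vector on $Y=\Gamma/K$. Put $\delta:=1-\langle Mf,f\rangle$ and $\varepsilon_s:=\|sf-f\|$. Then $\sum_{s\in S}\varepsilon_s^2=2|S|\delta$, and in particular $\varepsilon_s\le\sqrt{2|S|\delta}$ for each $s$.

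Fix any subgroup $H$. In the setting of Lemma \ref{lem:lift}, take $a=M$, let $u$ realize $\rho_R(\Gamma/H)$, and choose the representatives $t\in T$ of word length at most $R$. The triangle inequality gives $\|t'^{-1}stf-f\|\le2R\sqrt{2|S|\delta}+\varepsilon_s$. By \eqref{eq:CS} and Minkowski's inequality,
\[ D(f)\le\frac1{2|S|}\sum_{s\in S}\bigl(2R\sqrt{2|S|\delta}+\varepsilon_s\bigr)^2\le\bigl(1+2R\sqrt{|S|}\bigr)^2\delta. \]
The elements $t'^{-1}st$ occurring in $D$ lie in $H$. Hence $D(f)=\sum_OD(f1_O)$, where $O$ runs over the $H$-orbits in $Y$. The function $y\mapsto\rho(\Gamma/(\Gamma_y\cap H))$ is constant on each $O$. Applying Lemma \ref{lem:lift} to each $f1_O$ and summing, we obtain the deterministic inequality
\[ \sum_{y\in Y}f(y)^2\,\rho(\Gamma/(\Gamma_y\cap H))\ \ge\ \rho_R(\Gamma/H)-\bigl(1+2R\sqrt{|S|}\bigr)^2\delta. \]
Now take the expectation over $H$. Each $\Gamma_y$ is conjugate to $K$, so by Lemma \ref{lem:const} with $\psi(L,H)=\rho(\Gamma/(L\cap H))$, the left-hand side becomes $\bbE\,\rho(\Gamma/(K\cap H))$. Finally, the infimum of $\delta$ over all $f$ is $1-\rho(\Gamma/K)$.
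\end{proof}

\section{Sharpness}\label{sec:examples}

We use the notation of Section \ref{sec:wreath}. The first example shows that no lower bound on $\bbE\,\rho(\Gamma/(K\cap H))$ in terms of $\rho(\Gamma/K)$ and $\rho(\Gamma/H)$ alone can tend to $1$ with these two numbers.

\begin{ex}\label{ex:periodic}
Let $\Gamma=F_2\wr\bbZ$ and $S_Q=\{\pm1\}$. Let $A,B$ be independent uniformly random translates of $\{1,\dots,n\}+n^2\bbZ$. Then $H_A$ and $H_B$ are independent ergodic IRSs. Applying \eqref{eq:dirichlet} to the indicator function of an interval shows that both have co-spectral radius at least $1-1/(3n)$. However, with probability at least $1-2/n$ their intersection is trivial. Its co-spectral radius is then at most $(1+\sqrt3)/3<1$ by \eqref{eq:kesten}.
\end{ex}

The next example shows that the error term of Theorem \ref{thm:quant} has the correct order.

\begin{ex}\label{ex:sharp}
Fix integers $n\ge1$ and $\ell\ge9n$, and put $R:=6n+3$. We construct $\Gamma,S,K$ and an ergodic IRS $H$ with
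\begin{equation}\label{eq:sharp}
\begin{aligned}
\bbE\,\rho_R(\Gamma/H)-\bbE\,\rho(\Gamma/(K\cap H))&\ge \frac n{2\ell},\\
\bigl(1+2R\sqrt{|S|}\bigr)^2\bigl(1-\rho(\Gamma/K)\bigr)&\le 1083\,\frac n\ell.
\end{aligned}
\end{equation}

Let $Q$ be the symmetric group of $\bbZ/\ell\bbZ$, acting on the right, and let $c$ be the shift by $1$. Put $I:=\{1,\dots,3n\}$ and $I':=I+3n$, with pointwise stabilizers $G$ and $G'$. Let $S_Q:=G\cup\{c,c^{-1}\}$.

We claim that $Q$ has diameter at most $R$. Given $q\in Q$, since $\ell\ge9n$ there is $\alpha\in G$ such that $Iq\alpha$ is disjoint from $I'$. Then there is $\beta\in G'$ with $q\alpha\beta\in G$. So $Q=GG'G$. As $G'$ is the conjugate of $G$ by $c^{3n}$, the claim follows.

Let $J:=\{n+1,\dots,2n\}$, and define $f_0(j):=\min\{1,\dist(j,J)/n\}$ on $\bbZ/\ell\bbZ$. Put $f(q):=f_0(0\cdot q)$ and $B:=\supp f$. In $\Gamma=F_k\wr Q$, take $K:=H_B$ and $H:=H_{\{q\}}$ with $q$ uniform in $Q$.

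Since $f_0=1$ outside $I$, we have $f(qs)=f(q)$ for $s\in G$, and $\|f_0\|^2\ge2\ell/3$. Also $\sum_j(f_0(j+1)-f_0(j))^2=2/n$. So \eqref{eq:dirichlet} gives $1-\rho(\Gamma/K)\le3/(|S|n\ell)$. As $2R+1\le19n$, the second inequality in \eqref{eq:sharp} follows.

By the claim, the $R$-ball in $\Gamma/H$ contains a vertex fixed by $H_{\{e\}}$. Hence $\rho_R(\Gamma/H)\ge2k/|S|$. The intersection $K\cap H$ is trivial with probability $n/\ell$, so
\[ \bbE\,\rho(\Gamma/(K\cap H))\le1-\frac n\ell+\rho(\Gamma). \]
As $k\to\infty$ we have $2k/|S|\to1$, and $\rho(\Gamma)\to0$ by \eqref{eq:kesten}. So the first inequality in \eqref{eq:sharp} holds for large $k$.
\end{ex}

Finally, $\check\mu$ cannot be replaced by $\mu$ in Theorem \ref{thm:main}(b).

\begin{ex}\label{ex:reflect}
Let $Q$ be the solvable group of affine maps of $\bbR$ generated by $x\mapsto2x$ and $x\mapsto x+1$. Let $\Gamma=F_2\wr Q$ act on $\bbR$ through $Q$. Choose $\mu$ with finite support generating $\Gamma$ as a semigroup, such that the logarithm of the slope has negative mean. If $s_1,s_2,\dots$ are independent with law $\mu$, then the slope of $s_1\cdots s_n$ almost surely decays exponentially. So $s_1\cdots s_n(0)$ converges, and the law of the limit is $\mu$-stationary.

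Let $x,x'$ be independent samples of this limit, and put
\[ A:=\{q\in Q:q^{-1}x>0\},\qquad B:=\{q\in Q:q^{-1}x'<0\}. \]
Both sets are thick, because $q^{-1}x$ and $-q^{-1}x'$ take arbitrarily large values. Thus $H_A$ and $H_B$ are independent co-amenable $\mu$-stationary random subgroups. With probability at least $1/2$ we have $x\le x'$. Since $Q$ preserves the order of $\bbR$, the sets $A$ and $B$ are then disjoint, and $H_A\cap H_B$ is trivial.
\end{ex}

\section{Nonsingular random subgroups}\label{sec:nonsingular}

Let $Q$ act ergodically and nonsingularly on $(X,\nu)$. For a Borel set $V\subset X$ put
\[ A_V(x):=\{q\in Q:x\in qV\}. \]
Then $A_V(qx)=qA_V(x)$, so the family $x\mapsto H_{A_V(x)}$ is equivariant under $F_2\wr Q$.

\subsection{Thick sets}
The following lemma is a variant of the construction of weakly wandering sets in the absence of a finite invariant measure \cite{HI}.

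\begin{lem}\label{lem:thick}
Suppose that $Q$ is amenable and that $\nu$ is not equivalent to an invariant probability measure. There are a Borel set $V\subset X$ and a thick set $B\subset Q$ such that $A_V(x)$ is thick for almost every $x$, and
\[ \int_X|A_V(x)\cap B|\,d\nu(x)=\sum_{q\in B}\nu(qV)\le\frac12. \]
\end{lem}

\begin{proof}
Let $m$ be a right-invariant mean on $Q$, and put $\bar\nu(W):=m(q\mapsto\nu(qW))$. This set function is finitely additive and invariant, and it vanishes on $\nu$-null sets. Its countably additive part \cite{YH} assigns to $W$ the infimum of $\sum_i\bar\nu(W_i)$ over countable Borel partitions of $W$. That part is a finite invariant measure, absolutely continuous with respect to $\nu$. By ergodicity and our assumption, it is zero.

Hence for each $j\ge1$ there is a set $X_j$, a finite union of cells of a partition, with $\nu(X_j)>1-2^{-j-1}$ and $\bar\nu(X_j)<2^{-j}$. The set $W:=\bigcap_jX_j$ satisfies $\nu(W)\ge1/2$ and $\bar\nu(W)=0$. In particular, $W$ has translates of arbitrarily small positive measure.

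Let $T_n$ be finite sets increasing to $Q$. Starting from $V_0=B_0=\varnothing$, we construct increasing Borel sets $V_n\subset X$ and finite sets $B_n\subset Q$ with
\[ \bar\nu(V_n)=0,\qquad\sum_{q\in B_n}\nu(qV_n)<\frac12. \]
At step $n$, put $V_n:=V_{n-1}\cup T_n^{-1}W_n$, where $W_n$ is a translate of $W$. Then $\bar\nu(V_n)=0$. By nonsingularity, $\sum_{q\in B_{n-1}}\nu(qV_n)<1/2$ if $\nu(W_n)$ is small enough. The function $q\mapsto\sum_{t\in T_n}\nu(qtV_n)$ has mean zero, so its infimum is zero. We can therefore take $B_n:=B_{n-1}\cup q_nT_n$ for a suitable $q_n$.

Put $V:=\bigcup_nV_n$ and $B:=\bigcup_nB_n$. Then $B$ is thick, and the required bound follows by monotone convergence. By ergodicity, for almost every $x$ and every $n$ there is $q$ with $q^{-1}x\in W_n$. Since $W_n\subset tV$ for all $t\in T_n$, this gives $qT_n\subset A_V(x)$.
\end{proof}

\subsection{The criterion}

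\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that the intersection property fails for some $\Gamma$, $(H_x)$, $K$ and $S$. Put $a:=M^2$. For some rational $r$, the $K$-invariant set
\[ E:=\{x\in X:\|a\|_{K\cap H_x}\le r<\|a\|_{H_x}\} \]
has positive measure. Countably many of the neighborhoods $U$ from Proposition \ref{prop:uniform} cover $\{H:\|a\|_H>r\}$. For one of them, $V:=\{x:H_x\in U\}$ has positive measure; let $n_0$ be the corresponding integer.

Every $x\in gE$ satisfies $\|a\|_{gKg^{-1}\cap H_x}\le r$. So $gE$ is disjoint from $V$ whenever $gK\in\bigcup_{n\ge n_0}Y_n$. Any weak* accumulation point of $(f_n^2)$ is an invariant mean on $\Gamma/K$ that gives this union full mass. Its image under $gK\mapsto gE$ is the required mean.

Conversely, suppose that $E$, $V$ and such a mean are given. Let $Q_E$ be the stabilizer of $E$ modulo null sets, and let $B:=\{q:\nu(E\cap qV)=0\}$, so that $Q_EB=B$. In $\Gamma=F_2\wr Q$ put
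\[ K:=H_B\rtimes Q_E,\qquad H_x:=H_{A_V(x)}. \]
The map $qE\mapsto qK$ carries the given mean to a $Q$-invariant mean on $\Gamma/K$. If $\nu(qE\cap V)=0$, then $q^{-1}\in B$, so $H_{\{e\}}$ fixes $qK$. The mean is thus invariant under $H_{\{e\}}$ as well, and $K$ is co-amenable.

For almost every $x\in E$, the set $A_V(x)$ is nonempty and disjoint from $B$. Let $S$ be the standard symmetric generating set of $H_{\{e\}}$. For such $x$ we have
\begin{equation}\label{eq:fail}
\rho(\Gamma/(K\cap H_x))=\rho(\Gamma)<1=\rho(\Gamma/H_x),
\end{equation}
so the intersection property fails.

Now let $Q$ be amenable. If $\nu$ is equivalent to an invariant probability measure, the intersection property follows from Theorem \ref{thm:main}(a). Otherwise, take $V$ and $B$ from Lemma \ref{lem:thick}. Then $K:=H_B$ is co-amenable, and \eqref{eq:fail} holds for $H_x:=H_{A_V(x)}$ on a set of measure at least $1/2$.
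\end{proof}

\subsection{Stationary random subgroups of free groups}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Write $F=F_d$, with free generators $a_1,\dots,a_d$.

\emph{Step 1: a stationary action of an amenable quotient.} We use the limiting flow of a transient walk, a known source of nontrivial Poisson boundaries (cf.\ \cite{KV,Ers}). Let $Q_0=F/N_0$ be the free two-step nilpotent group of rank $d$. Its growth has degree $d^2\ge4$, so simple random walk on it is transient by Varopoulos' theorem (see \cite[\S3]{Woe}).

Let $\mathcal E$ be the set of oriented edges $(q,qa_i)$ of its Cayley graph, and let $X:=\bbZ^{\mathcal E}$. For $w\in F$, let $\theta(w)\in X$ record the signed number of times that the path labeled $w$ from the identity crosses each edge. Then $\theta(vw)=\theta(v)+v\theta(w)$, where $F$ permutes the edges by left translation. So $w*x:=\theta(w)+wx$ defines an action of $F$ on $X$.

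The subgroup $N_0$ acts by translations, so the action factors through the solvable group $Q:=F/N$, where $N:=[N_0,N_0]$. A simple cycle through the identity gives an element of $N_0$ that shifts some coordinate by $\pm1$. Hence $X$ carries no invariant probability measure.

Let $s_1,s_2,\dots$ be independent with law $\mu$. By transience, $\theta(s_1\cdots s_n)$ almost surely converges coordinatewise to a limit $\theta_\infty$, and
\[ \theta_\infty(s_1,s_2,\dots)=s_1*\theta_\infty(s_2,s_3,\dots). \]
So the law $\nu$ of $\theta_\infty$ is $\mu$-stationary, and in particular nonsingular. The same identity shows that invariant subsets of $X$ pull back to tail events. By Kolmogorov's zero-one law, $\nu$ is ergodic.

Take $V$ and $B$ from Lemma \ref{lem:thick} for this action of $Q$. Almost surely, $A_V(x)$ is thick and $A_V(x)\cap B$ is finite.

\emph{Step 2: the subgroups.} By analogy with the Magnus embedding, define $\iota\colon F\to F\wr Q$ by $\iota(a_i):=a_i^{(e)}\bar a_i$. Here $a_i^{(e)}$ is the copy of $a_i$ in $H_{\{e\}}$, and the bar denotes the image in $Q$. For $A\subset Q$ put $J_A:=\iota^{-1}(H_A)$. Then
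\[ J_Q=N,\qquad J_A\cap J_{A'}=J_{A\cap A'},\qquad wJ_Aw^{-1}=J_{\bar wA}. \]
If $A$ is thick, then $N$ is a limit of conjugates of $J_A$, so $J_A$ is co-amenable by \eqref{eq:closure}. Hence $K:=J_B$ is co-amenable, and $H:=J_{A_V(x)}$ is an ergodic co-amenable $\mu$-stationary random subgroup. It remains to show that $J_A$ is not co-amenable when $A$ is finite.

\emph{Step 3: the coordinate maps are onto.} For $t\in Q$, let $\pi_t\colon N\to F$ be the homomorphism sending $w$ to the coordinate of $\iota(w)$ at $t$. View $w$ as a loop at the identity in the Cayley graph of $Q$. Then $\pi_t(w)$ is the word recording its successive signed crossings of the $d$ edges $(t,t\bar a_i)$.

We claim that deleting these $d$ edges leaves the graph connected. The group $Q$ is amenable and not virtually cyclic, so it has one end by Stallings' theorem. Thus there is only one infinite component. Suppose there were a finite component. Equally many $a_i$-edges enter and leave any finite set, and only one $a_i$-edge was deleted. So the component would have no boundary edges in the original graph, which is impossible.

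Consequently, for each $i$ there is a loop at the identity that crosses $(t,t\bar a_i)$ once, in the positive direction, and otherwise avoids the deleted edges. So $\pi_t$ is surjective.

\emph{Step 4: conclusion.} Let $A$ be finite, and suppose that $F/J_A$ carries an invariant mean. Choose a finite set $T\subset Q$ with $|T|>|A|$. The $N$-invariant sets
\[ Z_t:=\{wJ_A:t\notin\bar wA\},\qquad t\in T, \]
cover $F/J_A$, so some $Z_t$ has positive mass. The stabilizer $J_{\bar wA}$ of each point of $Z_t$ lies in $\ker\pi_t$. Choosing a base point in each $N$-orbit, we obtain an $N$-equivariant map $Z_t\to N/\ker\pi_t\cong F$. It carries the normalized restriction of the mean to an invariant mean on the free group $F$, a contradiction.
\end{proof}

\end{document}
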